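# Proper base change for arbitrary topological spaces: an ultrafilter criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Maestro, Sancho de Salas and Torres characterized the maps of finite spaces that satisfy base change, the projection formula and local Verdier duality. We remove the finiteness hypothesis. A continuous map $f\colon X\to Y$ of arbitrary spaces satisfies base change universally if and only if, whenever the image of an ultrafilter converges to $y$, its limits in $f^{-1}(y)$ form an acyclic space. The criterion holds point by point, degree by degree, and for truncated sheaves of homotopy types. If the points of $Y$ are locally closed and $f_*$ has finite cohomological dimension, it also characterizes the projection formula and local duality. As an application, we determine the spaces whose sheaf cohomology commutes with directed colimits, and show that they are closed under arbitrary products.

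## 1. Introduction

For a continuous map $f\colon X\to Y$, a point $y\in Y$ and a sheaf $F$ on $X$, write $X_y=f^{-1}(y)$ and consider the base change map
$$\varphi^i_F\colon (R^if_*F)_y\longrightarrow H^i(X_y,F).$$

### 1.1. Previously known results

**Finite spaces.** A map of finite $T_0$ spaces is *c-proper* if $\overline{\{x\}}\cap X_y$ is nonempty and acyclic whenever $y\in\overline{\{f(x)\}}$. The main theorem of [CMST, Theorems 3.2.8 and 3.3.3, §4.3] says that this condition is equivalent to base change, to the projection formula, and to several local forms of Verdier duality. Sancho de Salas [S] has recently developed the theory further, still for finite posets. For base change along functors between small categories there is Grothendieck's characterization of proper functors; see [Ma].

**Separated maps.** For arbitrary spaces, it is sufficient that $f$ be universally closed and separated. Schnürer and Soergel [SS] prove base change, the projection formula and, in finite cohomological dimension, duality for such maps. Martini and Wolf [MW], extending [HTT, Theorem 7.3.1.16], prove base change for sheaves of homotopy types. Separatedness is not necessary, as finite spaces show.

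**Toposes.** Stable base change is equivalent to commutation with internal filtered colimits. This is due to Lindgren and Moerdijk–Vermeulen [MV] for toposes, and to Martini–Wolf [MW] for $\infty$-toposes. Both conditions quantify over all sheaves, so this does not give a point-set description of the maps concerned.

**Ultrafilters.** Bourbaki [Bo] characterizes universally closed maps by lifting of ultrafilter limits. Saadia and Yuksel [SY] characterize surjective, embedding, hyperconnected and localic geometric morphisms by ultrafilter convergence.

We give a necessary and sufficient point-set criterion valid for all continuous maps. I know of no earlier criterion of this generality, even in degree zero with $Y$ a point.

### 1.2. New results

Fix a nonzero commutative ring $\Lambda$. Outside Theorem C and §5, sheaves are sheaves of $\Lambda$-modules.

Let $-1\le n\le\infty$. A map of nonnegatively graded modules or sheaves is an **$n$-equivalence** if it is bijective in degrees $\le n$ and injective in degree $n+1$. A space $L$ is **$n$-acyclic** if $M\to H^*(L,M)$ is an $n$-equivalence for every module $M$, placed in degree $0$. Thus $(-1)$-acyclic means nonempty, and $0$-acyclic means nonempty and connected.

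For an ultrafilter $\mu$ on the set $X$, let $\operatorname{Lim}\mu$ be the closed set of its limits. Write $f\mu\to y$ if $f^{-1}V\in\mu$ for every open $V\ni y$, and put
$$L(\mu,y)=X_y\cap\operatorname{Lim}\mu .$$

**Definition.** The map $f$ is **$c_n$-proper at $y$** if $L(\mu,y)$ is $n$-acyclic for every ultrafilter $\mu$ with $f\mu\to y$. It is **$c_n$-proper** if this holds for all $y$, and **c-proper** if it is $c_\infty$-proper. A space is **$c_n$-compact** if its map to a point is $c_n$-proper.

We abbreviate two properties.

- $\mathrm{BC}_n(f,y)$: the map $\varphi^*_F$ is an $n$-equivalence for every sheaf $F$ on $X$.
- $\mathrm{FC}_n(Z)$: the map $\varinjlim H^*(Z,F_\alpha)\to H^*(Z,\varinjlim F_\alpha)$ is an $n$-equivalence for every directed system of sheaves on $Z$.

**Theorem A.** *Let $f\colon X\to Y$ be any continuous map, $y\in Y$, and $-1\le n\le\infty$. The following are equivalent.*

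*(a) $f$ is $c_n$-proper at $y$.*

*(b) For every continuous $g\colon Y'\to Y$ and every $y'\in g^{-1}(y)$, the map $f'\colon X\times_YY'\to Y'$ satisfies $\mathrm{BC}_n(f',y')$.*

*(c) $\mathrm{BC}_n(f,y)$ and $\mathrm{FC}_n(X_y)$ hold.*

In particular, let $f$ be $c_n$-proper and let $g'\colon X\times_YY'\to X$ be the projection. Then $g^{-1}R^*f_*F\to R^*f'_*g'^{-1}F$ is an $n$-equivalence, as one sees by comparing both stalks with the cohomology of the fibre.

Three special cases are known.

- On a finite space every ultrafilter is principal, so the sets $L(\mu,y)$ are the sets $\overline{\{x\}}\cap X_y$. Also $\mathrm{FC}_\infty$ is automatic. Taking $n=\infty$ and $\Lambda=\mathbb Z$ gives the base change theorem of [CMST].
- For $n=-1$, condition (a) is Bourbaki's criterion for universal closedness.
- If $f$ is universally closed and separated, every $L(\mu,y)$ is a point. This gives the classical proper base change theorem, which our proof does not use.

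The equivalence of (b) and (c) is a topological counterpart of the topos-theoretic results above. The essential new point is their equivalence with (a).

The remaining equivalences of [CMST] also extend. A space is $T_D$ if its points are locally closed; all $T_1$ spaces and all finite $T_0$ spaces are $T_D$. Write $D(X)$ for the unbounded derived category, $F_U$ for the extension by zero of $F|_U$, and $f_V$ for the restriction $f^{-1}V\to V$.

**Theorem B.** *Let $f\colon X\to Y$ be continuous, with $Y$ a $T_D$ space.*

*(1) The map $f$ is c-proper if and only if, for all $i$:*

- *(i) $R^if_*$ commutes with directed colimits;*
- *(ii) $R^if_*(F_{f^{-1}V})$ vanishes outside $V$, for every sheaf $F$ and open $V\subseteq Y$.*

*(2) Suppose $R^if_*=0$ for $i\gg0$. Then c-properness is equivalent to each of the following, where $F\in D(X)$, $G,K\in D(Y)$ and the open set $V\subseteq Y$ are arbitrary.*

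- *(PF) $Rf_*F\otimes^LG\to Rf_*(F\otimes^Lf^{-1}G)$ is an isomorphism.*
- *(D1) $Rf_*$ has a right adjoint $f^!$, and $(f^!K)|_{f^{-1}V}\to f_V^!(K|_V)$ is an isomorphism.*
- *(D2) $Rf_*$ has a right adjoint $f^!$, and $Rf_*R\mathcal Hom(F,f^!K)\to R\mathcal Hom(Rf_*F,K)$ is an isomorphism.*
- *(D3) $Rf_*$ has a right adjoint $f^!$, and $R\mathcal Hom(f^{-1}G,f^!K)\to f^!R\mathcal Hom(G,K)$ is an isomorphism.*

*The implications starting from c-properness hold for every $Y$. If $Y$ is not $T_D$, their converses fail for some map to $Y$.*

For finite $n$, call a space $L$ **$n$-trivial** if $M\to\Gamma(L,M)$ is an equivalence for every $n$-truncated homotopy type $M$, regarded on the right as a constant sheaf. In other words, the shape of $L$ is $n$-connected.

**Theorem C.** *Let $f\colon X\to Y$ be any continuous map, $y\in Y$, and $-1\le n<\infty$. For sheaves of $n$-truncated homotopy types, the following are equivalent.*

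*(a) $L(\mu,y)$ is $n$-trivial whenever $f\mu\to y$.*

*(b) For every base change $f'\colon X'\to Y'$, every $y'$ over $y$ and every sheaf $F$ on $X'$, the map $(f'_*F)_{y'}\to\Gamma(X'_{y'},F)$ is an equivalence.*

*(c) The map $(f_*F)_y\to\Gamma(X_y,F)$ is an equivalence for every sheaf $F$ on $X$, and $\Gamma(X_y,-)$ commutes with directed colimits.*

Take $Y$ a point and $n=0$. Then the topos of sheaves on $X$ is strongly compact in the sense of [MV] if and only if every ultrafilter on $X$ has a nonempty connected set of limits. For general $n$, Theorem C identifies the spaces whose $\infty$-topos is $n$-compact in the sense of [MW].

**Theorem D.** *Let $0\le n\le\infty$.*

*(1) The functors $H^i(X,-)$, $i\le n$, commute with directed colimits if and only if $\operatorname{Lim}\mu$ is $n$-acyclic for every ultrafilter $\mu$ on $X$.*

*(2) The spaces with this property are closed under arbitrary products. More generally, any product of $c_n$-proper maps is $c_n$-proper.*

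Part (2) is a cohomological Tychonoff theorem; its analogue for $n=-1$ is the usual one.

We make no claim about untruncated sheaves of homotopy types. We also do not treat the homological half of [CMST], which uses a left adjoint of $f^{-1}$ that need not exist for general spaces.

**Method.** We use Barr's description of a topology by its convergence relation [Ba], and the description of ultraproducts as stalks on a Stone–Čech compactification, as in [Lu]. They turn base change for Godement sheaves into a Vietoris–Begle problem for a map with fibres $L(\mu,y)$. Solving that problem through degree $n$ needs only $\mathrm{BC}_{n-1}$, which makes an induction possible.

## 2. Preliminaries

**Lemma 2.1.** *Let $f$ be $c_n$-proper at $y$.*

1. *Every base change of $f$ is $c_n$-proper at every point over $y$.*
2. *The restriction of $f$ to a closed subspace of $X$ is $c_n$-proper at $y$.*

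*In particular, for any space $T$ and any closed $R\subseteq X_y\times T$, the projection $R\to T$ is $c_n$-proper.*

*Proof.* (1) An ultrafilter $\mu'$ on $X\times_YY'$ converges to $(x,y')$ exactly when its two images converge to $x$ and $y'$. Suppose $f'\mu'\to y'$ with $y'$ over $y$, and let $\mu$ be the image of $\mu'$ in $X$. Then $f\mu\to y$ and $L(\mu',y')=L(\mu,y)\times\{y'\}$.

(2) An ultrafilter on a closed subspace has the same limits as the ultrafilter it generates on $X$.

For the last assertion, apply (1) to the constant map $T\to Y$ with value $y$, and then apply (2). ∎

A *Stone space* is a compact Hausdorff space with a basis of clopen sets.

**Lemma 2.2.** *Let $B$ be a Stone space.*

1. *For a sheaf $G$ on $B$ and a closed set $K\subseteq B$, we have $\Gamma(K,G)=\varinjlim G(C)$, where $C$ runs over the clopen sets containing $K$.*
2. *Let $Z$ be any space, $R\subseteq Z\times B$ a closed subspace, and $q\colon R\to Z$ the projection. Then $(q_*E)_z=\Gamma(q^{-1}(z),E)$ for every sheaf $E$ on $R$.*
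3. *The functors $\Gamma(B,-)$ and $q_*$ are exact.*

*Proof.* In a Stone space, every open cover of a clopen set is refined by a finite clopen partition. Hence a presheaf on the clopen sets that takes finite disjoint unions to products defines a sheaf.

For (1), apply this on $K$ to $D\mapsto\varinjlim_{C\supseteq D}G(C)$. The product condition holds because disjoint closed subsets of $B$ have disjoint clopen neighbourhoods. The natural map from this sheaf to $G|_K$ is bijective on stalks. Now take global sections.

For (2), push $E$ forward along the closed embedding to reduce to $R=Z\times B$. Then $C\mapsto\varinjlim_{U\ni z}E(U\times C)$ defines a sheaf on $B$. Its natural map to $E|_{\{z\}\times B}$ is bijective on stalks. Again take global sections.

For (3), local lifts of a section can be chosen on a finite clopen partition, so $\Gamma(B,-)$ is exact. The fibres of $q$ are Stone spaces, so $q_*$ is exact by (2). ∎

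### Godement sheaves and the convergence relation

For a family of modules $A=(A_x)_{x\in X}$, define the *Godement sheaf* $\Pi A$ by
$$\Pi A(U)=\prod_{x\in U}A_x .$$
It is flasque, and every sheaf embeds in such a sheaf.

Let $\beta X$ be the Stone space of all ultrafilters on the set $X$. Its clopen sets are the sets $[S]=\{\mu:S\in\mu\}$ for $S\subseteq X$. Define a sheaf $G_A$ on $\beta X$ by $G_A([S])=\prod_{x\in S}A_x$.

For a filter $\Phi$ on $X$, possibly improper, let $K_\Phi\subseteq\beta X$ be the closed set of ultrafilters containing $\Phi$. We have $K_\Phi\subseteq[S]$ if and only if $S\in\Phi$. So Lemma 2.2(1) gives
$$\Gamma(K_\Phi,G_A)=\varinjlim_{S\in\Phi}\ \prod_{x\in S}A_x.\tag{1}$$

Given $f$ and $y$, put
$$K=\{\mu\in\beta X:f\mu\to y\},\qquad R=\{(z,\mu)\in X_y\times K: z\in\operatorname{Lim}\mu\},$$
with projections $p\colon R\to K$ and $q\colon R\to X_y$.

The set $K$ equals $K_\Phi$ for the filter $\Phi$ generated by the sets $f^{-1}V$ with $V\ni y$ open. Hence $K$ is a Stone space. The set $R$ is closed in $X_y\times K$: if $z\notin\operatorname{Lim}\mu$, choose an open $U\ni z$ with $U\notin\mu$; then $U\times[X\setminus U]$ is a neighbourhood of $(z,\mu)$ that misses $R$.

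The fibre $p^{-1}(\mu)$ is $L(\mu,y)$. By continuity of $f$, every ultrafilter converging to a point $z\in X_y$ belongs to $K$. Hence $q^{-1}(z)$ is $K_{\mathcal N(z)}$, where $\mathcal N(z)$ is the neighbourhood filter of $z$ in $X$.

**Proposition 2.3.** *For any $f$, $y$ and $A$, the base change map $\varphi^*_{\Pi A}$ is isomorphic to*
$$p^*\colon H^*(K,G_A)\longrightarrow H^*(R,p^{-1}G_A).$$

*Proof.* If $U\subseteq X$ is open, then $p$ maps $q^{-1}(U\cap X_y)$ into $[U]$. Pulling back sections gives maps
$$\Pi A(U)=G_A([U])\longrightarrow\Gamma\big(q^{-1}(U\cap X_y),\,p^{-1}G_A\big),\tag{2}$$
compatible with restriction. They define a morphism
$$\theta\colon(\Pi A)|_{X_y}\to q_*p^{-1}G_A .$$
By Lemma 2.2(2), the stalk of $\theta$ at $z$ is
$$\varinjlim_{U\ni z}\ \prod_{x\in U}A_x\longrightarrow\Gamma(K_{\mathcal N(z)},G_A),$$
which is bijective by (1). So $\theta$ is an isomorphism. Since $q_*$ is exact,
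$$H^*(X_y,\Pi A)\cong H^*(R,p^{-1}G_A).$$

Formula (1) also gives $(f_*\Pi A)_y=\Gamma(K,G_A)$. Taking $U=f^{-1}V$ in (2) identifies $\varphi^0_{\Pi A}$ with $p^*$. In positive degrees both maps have source zero, because $\Pi A$ is flasque and $K$ is a Stone space. ∎

**Lemma 2.4.** *Let $0\le n<\infty$. Let $h\colon W\to T$ be a continuous map with $n$-acyclic fibres, satisfying $\mathrm{BC}_{n-1}(h,t)$ for all $t\in T$. Then $H^i(T,G)\to H^i(W,h^{-1}G)$ is bijective for every sheaf $G$ and all $i\le n$.*

*Proof.* By $\mathrm{BC}_{n-1}$, the maps
$$(R^ih_*h^{-1}G)_t\longrightarrow H^i(W_t,G_t)$$
are injective for $i\le n$. Hence $R^ih_*h^{-1}G=0$ for $1\le i\le n$. In degree zero, the composite
$$G_t\to(h_*h^{-1}G)_t\hookrightarrow H^0(W_t,G_t)$$
is bijective, so $G\cong h_*h^{-1}G$. The Leray spectral sequence gives the result. ∎

## 3. Proof of Theorem A

It suffices to treat finite $n$.

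### (a) ⇒ (b)

By Lemma 2.1(1), it is enough to show that (a) implies $\mathrm{BC}_n(f,y)$. We prove this for all $f$ and $y$ at once, by induction on $n$.

**The case $n=-1$.** Let $s\in F(f^{-1}V)$ represent a nonzero element of $(f_*F)_y$. Its support $S$ is closed in $f^{-1}V$ and meets $f^{-1}V'$ for every neighbourhood $V'$ of $y$. Hence there is an ultrafilter $\mu$ with $S\in\mu$ and $f\mu\to y$. By hypothesis there is a point $z\in L(\mu,y)$. It lies in $\overline S\cap f^{-1}V=S$, so $s|_{X_y}\ne0$. Thus $\varphi^0_F$ is injective.

**The inductive step.** Let $n\ge0$, and form $p\colon R\to K$ as in §2. By Lemma 2.1, $p$ is $c_n$-proper, hence $c_{n-1}$-proper. By induction it satisfies $\mathrm{BC}_{n-1}$ at every point. Its fibres $L(\mu,y)$ are $n$-acyclic. Lemma 2.4 and Proposition 2.3 therefore show that $\varphi^i_I$ is bijective for every Godement sheaf $I$ and all $i\le n$.

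By induction we also have $\mathrm{BC}_{n-1}(f,y)$. It remains to prove, for every $F$, that $\varphi^n_F$ is surjective and $\varphi^{n+1}_F$ is injective.

Choose an exact sequence $0\to F\to I\to Q\to0$ with $I$ a Godement sheaf. Put $T^i=(R^if_*-)_y$, with $T^{-1}=0$. The maps $\varphi$ send the exact sequence
$$T^{n-1}Q\to T^nF\to T^nI\to T^nQ\to T^{n+1}F\to T^{n+1}I=0$$
to the corresponding cohomology sequence on $X_y$. We know that $\varphi^{n-1}_Q$ and $\varphi^n_I$ are bijective and that $\varphi^n_Q$ is injective. The four lemma on the first four terms shows that $\varphi^n_F$ is surjective. The four lemma on the last four terms shows that $\varphi^{n+1}_F$ is injective.

### (b) ⇒ (c)

Only $\mathrm{FC}_n(Z)$ for $Z=X_y$ needs proof. Let $(F_\alpha)_{\alpha\in I}$ be a system of sheaves on $Z$ indexed by a directed poset.

Let $T=I\sqcup\{\infty\}$, with nonempty open sets $J\cup\{\infty\}$ for $J\subseteq I$ a nonempty upper set. This is a topology because $I$ is directed. The set
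$$T_\gamma=\{\alpha\in I:\alpha\ge\gamma\}\cup\{\infty\}$$
is the smallest neighbourhood of $\gamma\in I$. These sets also form a neighbourhood basis of $\infty$.

For an open $W\subseteq Z\times T$, put $W_\alpha=\{z:(z,\alpha)\in W\}$. Then $W_\alpha\subseteq W_\beta$ for $\alpha\le\beta$. Define $E(W)$ as the end
$$E(W)=\int_{\alpha\in I}F_\alpha(W_\alpha).\tag{3}$$
Explicitly, $E(W)$ consists of the families $s_\alpha\in F_\alpha(W_\alpha)$ such that $s_\alpha$ and $s_\beta$ have the same image in $F_\beta(W_\alpha)$ whenever $\alpha\le\beta$. Being a limit of the sheaves $W\mapsto F_\beta(W_\alpha)$, the presheaf $E$ is a sheaf. It satisfies
$$E(U\times T_\gamma)=F_\gamma(U).\tag{4}$$
The resulting map $\varinjlim F_\gamma\to E|_{Z\times\{\infty\}}$ is bijective on stalks.

Direct image along $Z\times T_\gamma\to Z$ is exact, since its stalk at $z$ is the stalk at $(z,\gamma)$. By (4), therefore, $H^*(Z\times T_\gamma,E)=H^*(Z,F_\gamma)$. So the base change map of $E$ for $Z\times T\to T$ at $\infty$ is the canonical map
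$$\varinjlim H^*(Z,F_\gamma)\longrightarrow H^*(Z,\varinjlim F_\gamma).$$
It is an $n$-equivalence by (b), applied to the constant map $T\to Y$ with value $y$.

### (c) ⇒ (a)

Suppose $f\mu\to y$ and put $L=L(\mu,y)$. Let $M$ be a module, and let $M^\mu=\varinjlim_{S\in\mu}M^S$ be its ultrapower.

For $S\in\mu$, let $P_S$ be the Godement sheaf $U\mapsto M^{U\cap S}$. These sheaves form a directed system as $S$ shrinks. Put $P=\varinjlim P_S$. Its stalks are
$$P_x=\varinjlim_{U\ni x,\ S\in\mu}M^{U\cap S}=\begin{cases}M^\mu&\text{if }x\in\operatorname{Lim}\mu,\\ 0&\text{otherwise.}\end{cases}$$
Indeed, in the first case the sets $U\cap S$ run through $\mu$, and in the second one of them is empty.

The identifications $M^S=P_S(X)$ give a map from the constant sheaf $M^\mu$ to $P$, which is an isomorphism on $\operatorname{Lim}\mu$. Hence $P|_{X_y}$ is the direct image of the constant sheaf $M^\mu$ on the closed set $L$.

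Since $P_S$ is flasque and $f\mu\to y$, the graded module $\varinjlim_S(R^*f_*P_S)_y$ is $M^\mu$, in degree zero. By (c), both arrows in
$$M^\mu=\varinjlim_S(R^*f_*P_S)_y\to\varinjlim_SH^*(X_y,P_S)\to H^*(X_y,P)=H^*(L,M^\mu)\tag{5}$$
are $n$-equivalences. The composite sends an element to the corresponding constant section. Taking $M=\Lambda$ shows that $L$ is nonempty, and that it is connected if $n\ge0$.

Now let $1\le i\le n$. For each $S\in\mu$ the diagonal $M\to M^S$ is split injective. Hence
$$H^i(L,M)\longrightarrow\varinjlim_SH^i(L,M^S)$$
is injective. By $\mathrm{FC}_n(X_y)$, applied to sheaves supported on $L$, the target is $H^i(L,M^\mu)$. This vanishes by (5). So $L$ is $n$-acyclic. ∎

**Remark 3.1.** For $n\ge0$, the last implication used (c) only in degrees $\le n$. Injectivity in degree $n+1$ is thus a consequence.

## 4. Proof of Theorem B

### Part (1)

If $f$ is c-proper, then (i) and (ii) follow on stalks from Theorem A(c). This holds for every $Y$.

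Conversely, assume (i) and (ii), and let $y\in Y$. Put $V=Y\setminus\overline{\{y\}}$ and $C=X\setminus f^{-1}V$. By (ii) and the exact sequence $0\to F_{f^{-1}V}\to F\to F_C\to0$,
$$(R^if_*F)_y\cong(R^if_*F_C)_y=\varinjlim_{W\ni y}H^i(C\cap f^{-1}W,F).$$
Since $y$ is locally closed, $C\cap f^{-1}W=X_y$ for all sufficiently small open $W\ni y$. This proves $\mathrm{BC}_\infty(f,y)$.

Every directed system of sheaves on $X_y$ is the restriction of one on $X$, namely its direct image. So (i) and $\mathrm{BC}_\infty(f,y)$ give $\mathrm{FC}_\infty(X_y)$. By Theorem A, $f$ is c-proper.

### Part (2)

We use three standard facts.

- If $f_*$ has finite cohomological dimension, every complex is quasi-isomorphic to a complex of $f_*$-acyclic sheaves, and such complexes compute $Rf_*$ [St, Tag 07K7].
- The smallest triangulated subcategory of $D(Y)$ that is closed under direct sums and contains the sheaves $\Lambda_V$, for $V$ open, is $D(Y)$. This follows from the flat resolutions of [Sp].
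- The categories $D(X)$ and $D(Y)$ underlie presentable stable $\infty$-categories in which cohomology sheaves commute with directed colimits [HA, Proposition 1.3.5.21]. An exact functor between them that preserves direct sums preserves all colimits [HA, Proposition 1.4.4.1], and so has a right adjoint [HTT, Corollary 5.5.2.9].

We show that each condition in (2) is equivalent to the following one.

> (∗) $Rf_*$ preserves direct sums, and $Rf_*(F_{f^{-1}V})$ vanishes outside $V$ for all $F\in D(X)$ and all open $V$.

**c-proper ⇔ (∗).** Let $f$ be c-proper. By (i), $f_*$ preserves direct sums, and direct sums of $f_*$-acyclic sheaves are acyclic. By (ii), if $F$ is acyclic then so is $F_{f^{-1}V}$, and $f_*(F_{f^{-1}V})$ vanishes outside $V$. Computing with complexes of acyclic sheaves gives (∗).

Conversely, (∗) implies (ii) directly, and (i) by the third fact. So $f$ is c-proper by part (1). This is the only step of part (2) that uses the $T_D$ hypothesis.

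**(∗) ⇔ (PF).** For $G=\Lambda_V$, the projection map is $(Rf_*F)_V\to Rf_*(F_{f^{-1}V})$. It is always an isomorphism over $V$. So it is an isomorphism exactly when its target vanishes outside $V$.

Assume (∗). For fixed $F$, the objects $G$ for which the projection map is invertible form a triangulated subcategory that is closed under sums and contains all $\Lambda_V$. This proves (PF).

Assume (PF). Taking $G=\Lambda_V$ gives the second half of (∗). Taking $G$ constant and free shows that $\bigoplus_iRf_*F_i\to Rf_*\bigoplus_iF_i$ is an isomorphism for every constant family $(F_i)$. An arbitrary family $(F_i)$ is a retract of the constant family with value $\bigoplus_iF_i$. So $Rf_*$ preserves all direct sums.

**(∗) ⇔ (D1).** The functor $Rf_*$ preserves sums exactly when $f^!$ exists. Assume it does, and let $j\colon V\to Y$ and $j'\colon f^{-1}V\to X$ be the inclusions. Then $Rf_{V*}=j^{-1}Rf_*j'_!$ also has a right adjoint $f_V^!$. The second half of (∗) says that $j_!Rf_{V*}\to Rf_*j'_!$ is invertible. This holds exactly when the induced map of right adjoints, $j'^{-1}f^!\to f_V^!j^{-1}$, is invertible.

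**(PF) ⇔ (D2), and (PF) ⇔ (D3).** Each of these conditions implies that $f^!$ exists. We argue by adjunction, as in [CMST]. Fix $F$ and regard the projection map as a transformation of functors of $G$. The induced transformation of right adjoints is the map in (D2). Fixing $G$ instead gives the map in (D3). A transformation of left adjoints is invertible exactly when the induced transformation of right adjoints is.

### Sharpness of the $T_D$ hypothesis

Suppose $y\in Y$ is not locally closed, and let $f$ be the inclusion of $X=Y\setminus\{y\}$. No two open sets of $Y$ differ exactly by $y$, so $V\mapsto V\cap X$ is an isomorphism of lattices of open sets. Hence $f^{-1}$ and $f_*$ are inverse monoidal equivalences, and (i), (ii), (PF) and (D1)–(D3) all hold. But $(f_*\Lambda)_y=\Lambda$ while $X_y=\varnothing$. So base change fails, and $f$ is not c-proper. ∎

## 5. Proof of Theorem C

In this section sheaves take values in homotopy types. We use the following standard facts; see [HTT, §§5.5.6, 6.5] for background.

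- Direct images, inverse images, limits and directed colimits preserve $n$-truncated sheaves.
- Inverse images and directed colimits commute with finite limits.
- Truncated sheaves may be specified on a basis, and their equivalences are detected on stalks.
- The totalization of a cosimplicial object with $n$-truncated terms equals the partial totalization $\operatorname{Tot}_{n+1}$, which is a finite limit.

Lemma 2.1 holds for condition (a) of Theorem C, since its proof identifies the sets $L(\mu,y)$ up to homeomorphism. Lemma 2.2(1)–(2) and the identification of sections in Proposition 2.3 use only products, directed colimits and stalks. So they hold for truncated sheaves, with the same proofs. Thus, for a family $A$ of $n$-truncated types, the map $(f_*\Pi A)_y\to\Gamma(X_y,\Pi A)$ is identified with
$$\Gamma(K,G_A)\longrightarrow\Gamma(R,p^{-1}G_A).\tag{6}$$

**(a) ⇒ (b).** As before, it suffices to prove base change for $f$ at $y$. We induct on $n$, starting at $n=-2$, where all sheaves are terminal and there is nothing to prove.

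By induction, $p\colon R\to K$ satisfies base change for $(n-1)$-truncated sheaves at every $\mu\in K$. We claim that for every $n$-truncated sheaf $E$ on $R$, the map
$$(p_*E)_\mu\longrightarrow\Gamma(p^{-1}(\mu),E)\tag{7}$$
induces equivalences on path spaces. Two points of the source are represented by sections $s,t$ over $p^{-1}V$, for some open $V\ni\mu$. The sheaf of paths from $s$ to $t$ is $(n-1)$-truncated, and so is its direct image on $R$. The base change map for that direct image is the map on path spaces induced by (7). This proves the claim.

Take $E=p^{-1}G_A$. The composite
$$(G_A)_\mu\to(p_*p^{-1}G_A)_\mu\to\Gamma\big(L(\mu,y),(G_A)_\mu\big)$$
is an equivalence by (a). So the second arrow is surjective on components, and by the claim it is an equivalence. Hence so is the first. Thus $G_A|_K\simeq p_*p^{-1}G_A$, and (6) is an equivalence. This proves base change for $n$-truncated Godement sheaves.

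Now let $F$ be any $n$-truncated sheaf on $X$. Let $d\colon X_{\mathrm{disc}}\to X$ be the identity map from the discrete topology, and consider the cosimplicial Godement resolution
$$F\to(d_*d^{-1})^{\bullet+1}F .$$
It splits after applying $d^{-1}$. On $n$-truncated sheaves, $d^{-1}$ is conservative and preserves totalizations. So $F$ is the totalization of its resolution, and hence a finite limit of $n$-truncated Godement sheaves. Both $(f_*-)_y$ and $\Gamma(X_y,-)$ preserve finite limits, so base change holds for $F$.

**(b) ⇒ (c).** Define $E$ on $X_y\times T$ by the end (3), now taken in homotopy types. It is an $n$-truncated sheaf, and (4) holds by the Yoneda lemma. Base change at $\infty$ says that $\varinjlim\Gamma(X_y,F_\alpha)\simeq\Gamma(X_y,\varinjlim F_\alpha)$.

**(c) ⇒ (a).** Suppose $f\mu\to y$, put $L=L(\mu,y)$, and let $M$ be $n$-truncated. Write $\eta_M\colon M\to\Gamma(L,M)$ for the natural map.

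Define $P_S$, $P$ and $M^\mu$ as in §3. The stalks of $P$ outside $\operatorname{Lim}\mu$ are now terminal. The argument for (5) shows that $\eta_{M^\mu}$ is an equivalence. Direct image along the closed embedding $L\to X_y$ preserves directed colimits, as one sees on stalks. So (c) also gives $\eta_{M^\mu}\simeq\varinjlim_S\eta_{M^S}$.

Consider a lifting problem for $\partial\Delta^k\to\Delta^k$ against $\eta_M$, with $k\ge0$. Its image in $\eta_{M^\mu}$ has a solution. Finite homotopy types are compact, so its image in some $\eta_{M^S}$ has a solution. Evaluation at a point of $S$ is a retraction $\eta_{M^S}\to\eta_M$, so the original problem has a solution. Hence $\eta_M$ is an equivalence. ∎

## 6. Proof of Theorem D

Part (1) is Theorem A for $Y$ a point, together with Remark 3.1.

For (2) it suffices to treat finite $n$. We prove the following two statements together, by induction on $n\ge-1$.

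- $(\mathrm P_n)$ A product of $n$-acyclic, $c_n$-compact spaces is $n$-acyclic.
- $(\mathrm Q_n)$ A product of $c_n$-proper maps is $c_n$-proper.

The statement $(\mathrm P_{-1})$ is the axiom of choice.

**$(\mathrm P_n)\Rightarrow(\mathrm Q_n)$.** Convergence in a product is coordinatewise. So for a product of maps,
$$L(\mu,y)=\prod_\lambda L(\mu_\lambda,y_\lambda),$$
where the $\mu_\lambda$ are the images of $\mu$ in the factors. Each $L(\mu_\lambda,y_\lambda)$ is $n$-acyclic by hypothesis. It is closed in a fibre, so it is $c_n$-compact by Lemma 2.1.

**$(\mathrm Q_{n-1})\Rightarrow(\mathrm P_n)$ for $n\ge0$.** Let $L=\prod_\lambda L_\lambda$ be a product as in $(\mathrm P_n)$. It is nonempty and connected, and it is $c_{n-1}$-compact by $(\mathrm Q_{n-1})$.

For any space $T$, the projection $L_\lambda\times T\to T$ satisfies the hypotheses of Lemma 2.4, by Theorem A. Adding one factor at a time shows that all finite subproducts are $n$-acyclic.

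Choose a base point in $L$. For a finite set $J$ of indices, let $r_J\colon L\to L$ replace the coordinates outside $J$ by those of the base point. Let $T$ consist of all such $J$, as isolated points, together with a point $\infty$ whose basic neighbourhoods are $\{J:J\supseteq J_0\}\cup\{\infty\}$. Define
$$r\colon L\times T\to L,\qquad r(\ell,J)=r_J(\ell),\quad r(\ell,\infty)=\ell .$$
This map is continuous. Its $\lambda$-coordinate is constant over the clopen set $\{J:\lambda\notin J\}$, and is the projection to $L_\lambda$ over the complement.

Let $c\in H^i(L,M)$ with $1\le i\le n$. The class $r^*c-\mathrm{pr}_L^*c$ vanishes on $L\times\{\infty\}$. By Theorem A, the projection $L\times T\to T$ satisfies $\mathrm{BC}_{n-1}$, so its base change map is injective in degree $i$. Hence the class vanishes over a neighbourhood of $\infty$, and $c=r_J^*c$ for some finite $J$. Since $r_J$ factors through a finite subproduct, $c=0$. ∎

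## 7. Examples

The criterion of [CMST] remains valid without change for spectral maps.

**Corollary 7.1.** *Let $f\colon X\to Y$ be a quasi-compact continuous map of spectral spaces, and let $y\in Y$. Then $\mathrm{BC}_n(f,y)$ holds if and only if $\overline{\{x\}}\cap X_y$ is $n$-acyclic for every $x$ with $y\in\overline{\{f(x)\}}$. In that case it holds at all points over $y$ after base change to an arbitrary topological space.*

*Proof.* An ultrafilter $\mu$ on a spectral space has a unique limit $x$ in the constructible topology, and every point $x$ arises in this way. A quasi-compact open set belongs to $\mu$ exactly when it contains $x$. Hence $\operatorname{Lim}\mu=\overline{\{x\}}$. Since $f$ is quasi-compact, $f\mu\to y$ exactly when $y\in\overline{\{f(x)\}}$. So the stated condition is (a) of Theorem A.

Constant sheaves on an irreducible space are flasque, so the same description of limits shows that every spectral space is $c_\infty$-compact. The fibre $X_y$ is closed in the constructible topology, hence spectral. So it satisfies $\mathrm{FC}_\infty$, and Theorem A applies. ∎

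For general spaces, closures of points do not suffice, even when $f$ is universally closed.

**Example 7.2.** Let $L$ be a nonempty compact Hausdorff space, and let $X=L\sqcup\mathbb N$. Take as open sets the subsets of $\mathbb N$ and the sets $U\cup S$, with $U$ open in $L$ and $S$ cofinite in $\mathbb N$. Let $Y=\mathbb N\cup\{\infty\}$ be the one-point compactification, and let $f\colon X\to Y$ collapse $L$ to $\infty$.

An ultrafilter that is principal or contains $L$ has exactly one limit. Every other ultrafilter has limit set $L$. Therefore
$$f\text{ is }c_n\text{-proper}\iff L\text{ is }n\text{-acyclic}.$$
In all cases $f$ is a universally closed map of $T_1$ spaces, so it satisfies the condition of [CMST] on closures of points. Its fibres are compact Hausdorff, so they satisfy $\mathrm{FC}_\infty$.

For $L=S^{n+1}$, Theorem A shows that $\mathrm{BC}_n(f,\infty)$ holds and $\mathrm{BC}_{n+1}(f,\infty)$ fails. So the conditions for different $n$ are all distinct, and nonprincipal ultrafilters are needed in the criterion. For $L=[0,1]$, we get a non-separated map of infinite $T_1$ spaces that satisfies base change universally in every degree.
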